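# Loss of periodicity and inversion in incommensurate phases with a fractal distribution of defects

Claude

*Autonomous unpublished manuscript*

**PACS** 64.70.Rh, 61.43.Hv, 75.85.+t

We determine which distributions of defects destroy the periodicity and the inversion symmetry of an incommensurate phase. The defects pin the order parameter phase at random values, their positions and strengths are arbitrary, and the elastic energy contains a Riesz derivative of order $\alpha\le2$. For piecewise parabolic pinning we prove that the mean square phase distortion in the ground state is bounded above and below by constant multiples of an explicit series of capacities of the defect set. For a regular fractal of dimension $D$ in $d>\alpha$ dimensions, periodicity and inversion are lost at large distances if and only if $D\ge2(d-\alpha)$, however weak the defects are. For irregular distributions the series remains decisive, whereas the dimension does not.

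**1 Introduction** In multiferroics such as $TbMnO_3$ the polarization is proportional to the gradient of the phase of an incommensurate magnetic modulation. Defects that distort this phase therefore act on both orderings. Gadjiev [1] (see also [2]) represented a fractal distribution of defects by a Riesz derivative of order $2-\varepsilon$ in the one-dimensional sine-Gordon equation. An expansion in $\varepsilon$ led to the conclusion that periodicity and inversion survive in the sinusoidal regime and are lost in the soliton regime. That equation does not contain the positions of the defects, so it cannot tell which distributions have this effect.

For a uniform distribution, weak disorder destroys long-range order in $d\le4$ [3–6], and a logarithmic growth of the phase variance is predicted in $d=3$ [7, 8]. A renormalization group analysis indicates that a disordered surface alone destroys the bulk order [9]. For periodic pinning in a box of size $L$, Dembin, Elboim, Hadas and Peled [10] proved upper bounds on the mean distortion of order $L^{1/4}$, $\ln L$ and $1$ for $d=3$, $d=4$ and $d\ge5$. None of these works gives a necessary and sufficient condition for a general set of defects. We obtain such a condition, with matching upper and lower bounds that are uniform in the positions and strengths.

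We begin with the model and the main result. Next we express the variance of the pinning forces through spanning trees, compare it with a capacity, and deduce the result. The last step is its application to fractal distributions.

**2 Incommensurate phase with an arbitrary distribution of defects** Let $0<\alpha\le2$, $d>\alpha$ and $s=2(d-\alpha)$. In the constant amplitude approximation the complex order parameter (magnetization) at a site $x\in\mathbb Z^d$ is
$$\eta(x)=\rho\exp[i(q\cdot x+2\pi\varphi_x/n)],$$
where $n$ is the degree of anisotropy and $\varphi$ is the phase distortion.

The lattice Riesz operator is $\mathcal L=(-\Delta)^{\alpha/2}$, that is, $\mathcal L\varphi_x=\sum_zJ(z)(\varphi_x-\varphi_{x+z})$. For $\alpha=2$ the kernel $J$ is the indicator of nearest neighbours, and for $\alpha<2$ we have $J(z)\asymp|z|^{-d-\alpha}$. Its Green function is $G=\Gamma(\alpha/2)^{-1}\int_0^\infty t^{\alpha/2-1}e^{t\Delta}dt$, and the standard heat kernel estimates [11] give
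$$G(z)\asymp\langle z\rangle^{-s/2},\qquad|\nabla^kG(z)|\le C\langle z\rangle^{-s/2-k},\quad k=1,2.\qquad(1)$$
Here $\langle z\rangle=1+|z|$, and $A\asymp B$ means $cB\le A\le CB$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $\alpha$. We write $B_r(x)=\{z:|z-x|<r\}$ and $B_r=B_r(0)$. The scales $R$ and $\ell$ always take the values $1,2,4,\dots$

Let the defects occupy a finite set $S\subset\mathbb Z^d$. The local crystal field of a defect $u$ has strength $\kappa_u>0$ and favours a phase $a_u$. The $a_u$ are independent and uniform in $[0,1)$, and $\mathbb E$ denotes the average. We use the Fukuyama–Lee functional [5] with the piecewise parabolic potential (cf. [12]),
$$F=\frac12\sum_x\varphi_x\mathcal L\varphi_x+\sum_{u\in S}\frac{\kappa_u}{2}\,\mathrm{dist}(\varphi_u-a_u,\mathbb Z)^2.\qquad(2)$$
The uniform lock-in term is omitted, which corresponds to the sinusoidal regime. From now on $\varphi$ is the minimizer of (2) among the fields vanishing at infinity.

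The ideal structure satisfies $\eta(x+z)\eta(x-z)=\eta(x)^2$. This expresses the superspace inversion through $x$, which reverses both the coordinate and the phase. Its violation is measured by
$$I(x,z)=\varphi_{x+z}+\varphi_{x-z}-2\varphi_x.\qquad(3)$$
A change of the wave vector does not affect $I$. Hence unbounded growth of $I$ also excludes a periodic modulation with any other wave vector.

Put $g(u,v)=G(u-v)+\delta_{uv}/\kappa_u$. We define the capacity of the defects in $E\subset\mathbb Z^d$ by
$$\frac1{\mathrm{Cap}(E)}=\min_\mu\sum_{u,v}\mu_u\mu_v\,g(u,v)^2.\qquad(4)$$
The minimum is over probability measures on $S\cap E$, and $\mathrm{Cap}(E)=0$ if $S\cap E$ is empty. For $1\le r\le\infty$ let
$$W_r(x)=\sum_{R\le r}R^{-s}\,\mathrm{Cap}(B_R(x)).\qquad(5)$$

The main result is the following. *For every finite set $S$, all strengths $\kappa_u$, all sites $x\ne y$ and all $z\ne0$,*
$$\mathbb E\varphi_x^2\asymp W_\infty(x),\qquad(6)$$
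$$1+\mathbb E(\varphi_x-\varphi_y)^2\asymp1+W_r(x)+W_r(y),\qquad r=|x-y|,\qquad(7)$$
$$cW_r(x)-C\le\mathbb EI(x,z)^2\le C[1+W_r(x)+W_r(x+z)+W_r(x-z)],\qquad r=|z|.\qquad(8)$$
*The constants do not depend on $S$ or on the $\kappa_u$.*

The proof occupies Sections 3–5. We note some elementary properties of (4). The capacity increases with $E$. It is subadditive, as one sees by dropping the cross terms between disjoint parts of a set. Finally, (1) and the first variation at the minimizing measure $\mu$ give
$$\mathrm{Cap}(E)\le C(1+\mathrm{diam}\,E)^s,\qquad\sum_vg(u,v)^2\mu_v\ge\frac1{\mathrm{Cap}(E)}\quad(u\in S\cap E).\qquad(9)$$
In particular, every term of (5) is at most $C$.

**3 Analysis of the pinning forces** The squared distance in (2) is the minimum of $(\varphi_u-b_u)^2$ over $b_u\in a_u+\mathbb Z$. For fixed $b$ the minimum over $\varphi$ equals $\frac12b\cdot g^{-1}b$ and is attained at
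$$\varphi_x=\sum_{u\in S}G(x-u)\,p_u,\qquad p=g^{-1}b.\qquad(10)$$
Here $p_u=\kappa_u(b_u-\varphi_u)$ is the force exerted by the defect $u$.

Let us regard each defect as an additional vertex $u$ attached to its lattice site, now denoted $\bar u$. Distances and membership in subsets of the lattice refer to $\bar u$. Consider the continuous-time random walk that jumps by $z$ on the lattice at rate $J(z)$, and between $\bar u$ and $u$ at rate $\kappa_u$ in either direction. The mean time it spends at a defect $v$ is $G(z-\bar v)$ if it starts at a site $z$, and $g(u,v)$ if it starts at a defect $u$.

The walk is transient, and we agree that it ends at $\infty$. Put $V=S\cup\{\infty\}$, and let all functions on $V$ vanish at $\infty$. For $\Gamma\subset V$ containing $\infty$, let $h_\Gamma(z,v)$ be the probability that the walk from $z$ first meets $\Gamma$ at $v$. The field (10) is the harmonic extension of $b$, so $\varphi_z=\sum_vh_V(z,v)b_v$. Consequently,
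$$b\cdot g^{-1}b=\sum_ew_e(\nabla_eb)^2,\qquad w_{uv}=\kappa_uh_V(\bar u,v)>0,\qquad(11)$$
where $e$ runs over the edges of the complete graph on $V$. The weights are symmetric because $g$ is.

The optimal $b$ is the point of $a+\mathbb Z^S$ that minimizes (11). It is almost surely unique, and it is uniformly distributed in the Voronoi cell of $\mathbb Z^S$, since this cell is a fundamental domain. Thus $p$ is uniform in the set defined by
$$p\cdot m\le\tfrac12\sum_ew_e(\nabla_em)^2\quad\text{for all }m\in\mathbb Z^S.$$
These conditions are equivalent to $p\cdot f\le\frac12\sum_ew_e|\nabla_ef|$ for all real $f$. One implication follows from $|\nabla_em|\le(\nabla_em)^2$. For the other, take $m=1_{\{f>t\}}$ and $m=-1_{\{f<-t\}}$ and integrate over $t>0$. Therefore $p$ is uniform in the polytope
$$Z=\Big\{\sum_ej_e(\delta_{e^+}-\delta_{e^-}):\ |j_e|\le w_e/2\Big\},\qquad(12)$$
where $e^\pm$ are the ends of $e$ and $\delta_\infty=0$.

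This description of the Voronoi cell of a graph is known [13], and so is the tiling of $Z$ used below [14, 15]. A related tiling was used in [16] to compute the mean square norm over the Voronoi cell of the cycle lattice. We need the variance in every direction.

For a collection of edges let $w(\cdot)$ be the product of their weights. For nonempty $\Gamma\subset V$ let $\tau(\Gamma)$ be the total weight of the spanning forests in which each tree contains exactly one vertex of $\Gamma$. Let $\tau$ be the total weight of spanning trees. A connected system of paths with vertex set $\Gamma$ is given the weight
$$\Pi(\gamma_1,\dots,\gamma_k)=w(\gamma_1)\cdots w(\gamma_k)\,\tau(\Gamma)/\tau.\qquad(13)$$
A *theta graph* between $u\ne v$ is an ordered triple of self-avoiding paths from $u$ to $v$ with disjoint interiors. The one-edge path may be repeated. Let $\Theta(u,v)$ be the sum of (13) over these triples. We claim that
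$$\mathbb E(p\cdot f)^2=\frac1{12}\sum_{\{u,v\}\subset V}\Theta(u,v)\,(f_u-f_v)^2.\qquad(14)$$

To prove this, number and orient the edges. For a spanning tree $T$ and $e\notin T$, orient the cycle of $T+e$ along its lowest-numbered edge. Let $\sigma_e=\pm1$ be the direction of $e$ in this cycle.

Given $p\in Z$, maximize $\sum_i2^{-i}j_{e_i}$ over the currents $j$ representing $p$ in (12). At an extreme maximizer the edges with $|j_e|<w_e/2$ contain no cycle, and for almost every $p$ they form a spanning tree $T$. A current around any oriented cycle increases the objective. Hence $j_e=\sigma_ew_e/2$ for every $e\notin T$. Conversely, a current of this form is the unique maximizer, because any competitor is obtained from it by subtracting nonnegative multiples of the oriented cycles.

Thus $Z$ is tiled by parallelepipeds indexed by spanning trees. Their volumes are $w(T)$, since the reduced incidence matrix of a tree has determinant $\pm1$. So $p\cdot f$ is distributed as
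$$\sum_{e\in T}\beta_ew_e\nabla_ef+\frac12\sum_{e\notin T}\sigma_ew_e\nabla_ef,\qquad(15)$$
where $T$ has probability $w(T)/\tau$ and the $\beta_e$ are independent and uniform in $[-\frac12,\frac12]$.

We square (15) and average also over all numberings and orientations. The diagonal term of $e=\{u,v\}$ is
$$\tfrac1{12}w_e^2\,[\mathbb P(e\in T)+3\,\mathbb P(e\notin T)]\,(f_u-f_v)^2.$$
Its two parts are the contributions to (14) of the triples that contain the path $e$ three times and exactly twice.

Two different edges $e,e'\notin T$ contribute only when their cycles have the same lowest edge, since otherwise the two orientations are independent. In that case $T+e+e'$ consists of a theta graph and a forest rooted on it, with $e\in\gamma_1$, $e'\in\gamma_2$ and $\gamma_3$ common to both cycles. The lowest edge lies in $\gamma_3$ with probability $|\gamma_3|/(|\gamma_1|+|\gamma_2|+|\gamma_3|)$. Then $\gamma_1$ and $\gamma_2$ are traversed in the same direction, and the sum over $e\in\gamma_1$, $e'\in\gamma_2$ gives $(f_u-f_v)^2$. The probability averages to $1/3$ over permutations of the three paths. With the factor $1/4$ from (15), this gives the remaining terms of (14).

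**4 Relation between the pinning forces and the capacity** In this section we prove two inequalities, in which $\infty$ lies outside every ball. *If $\mathrm{diam}\,E\le4dR$, then*
$$\sum_{u\in S\cap E}\ \sum_{v\notin B_R(u)}\Theta(u,v)\le C\,\mathrm{Cap}(E).\qquad(16)$$
*There is $M=M(d,\alpha)$ such that, for every integer $K\ge2M$ and all $R\ge R_0(K)$,*
$$\sum_{u\in S\cap B_{MR}}\ \sum_{v\notin B_{KR}}\Theta(u,v)\ge c_K\,\mathrm{Cap}(B_R).\qquad(17)$$

We compare theta graphs with the branch points of the random tree, whose probabilities can be summed. The observation that three-path probabilities for loop-erased walks are accessible through such sums goes back to Lawler [17].

*Arches and legs.* The loop erasure $LE$ of a walk will mean the loop erasure of the sequence of vertices of $V$ that it visits. Adding a path $\gamma$ to a system with vertex set $\Gamma$ multiplies (13) by the relative weight $w(\gamma)\tau(\Gamma\cup\gamma)/\tau(\Gamma)$. Suppose that $\infty\in\Gamma$, and that $\gamma$ is self-avoiding and meets $\Gamma$ only at its last vertex. By Wilson's theorem [18], the relative weight is then the probability that the walk from the first vertex of $\gamma$, stopped on $\Gamma$, has loop erasure $\gamma$.

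Fix a defect $u$ and a set $\Gamma$ containing $u$ and $\infty$. An *arch* on $\Gamma$ is a path $(u,z_1,\dots,z_k)$ with $z_1\ne u$, in which the $z_i$ are distinct and $z_k$ is the only one of them in $\Gamma$. We allow $z_k=u$. By (11), its relative weight is $\kappa_u$ times the probability that the walk from $\bar u$, stopped on $\Gamma$, has loop erasure $(z_1,\dots,z_k)$.

A *leg* from a site $z$ is a self-avoiding path, possibly trivial, from some $\hat z\in V$ to $u$ that meets $\Gamma$ only at $u$. It is counted with the additional factor $h_V(z,\hat z)$. The total relative weight of the legs from $z$ is
$$h_\Gamma(z,u)=\kappa_u\,g_\Gamma(\bar u,z),\qquad(18)$$
where $g_\Gamma$ is the symmetric Green function of the walk killed on $\Gamma$.

In $B_R(u)$ the function $\chi(z)=\min(1,|z-\bar u|^2/R^2)$ satisfies $-\mathcal L\chi\le\sum_yJ(y)\min(1,|y|^2/R^2)\le CR^{-\alpha}$. Stop the walk from $\bar u$ when it leaves this ball or meets $\Gamma$. Dynkin's formula gives
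$$\mathbb P(\text{it leaves the ball first})\le CR^{-\alpha}\,\mathbb E(\text{time on lattice sites before stopping}).\qquad(19)$$
Together with (18), this yields
$$\text{relative weight of the arches that leave }B_R(u)\ \le\ CR^{-\alpha}\sum_{z\in B_R(u)}h_\Gamma(z,u).\qquad(20)$$

There is also a converse. The walk from $z$ visits $B_\varrho$ with probability at most $G(z)/\min_{B_\varrho}G$. By (1) there is an integer $\Lambda$ such that this probability is at most $1/2$ whenever $|z|\ge\Lambda\varrho$ and $\varrho\ge1$. Let $u\in B_\varrho$, and let $H$ be a ball of radius $R/2$ outside $B_{\Lambda\varrho}$. After entering $H$, the walk spends a mean time at most $CR^\alpha$ on its sites, and it avoids $B_\varrho$ with probability at least $1/2$. Hence
$$\text{relative weight of the arches that end outside }B_\varrho\ \ge\ cR^{-\alpha}\sum_{z\in H}h_\Gamma(z,u).\qquad(21)$$

Let $t(x,y;u)$ be the total weight of the *tripods* formed by a self-avoiding path $\lambda$ from $u$ to $\infty$ and legs $\xi_x,\xi_y$ from $x,y$, any two of which share only $u$. Let $X,Y$ be independent walks from $x,y$. By Wilson's theorem, $t(x,y;u)$ is the probability that $X$ first meets $LE(Y)$ at $u$. The leg $\xi_x$ is then the loop erasure of $X$ up to that time.

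For a set $E$ containing defects, take the minimizer $\mu$ of (4) and put $N=\sum_u\mu_u\vartheta_u^X\vartheta_u^Y$, where $\vartheta_u$ is the total time spent at $u$. By the Markov property,
$$\mathbb EN^2=\sum_{u,v}\mu_u\mu_v\,g(u,v)^2\,[G(x-\bar u)+G(x-\bar v)]\,[G(y-\bar u)+G(y-\bar v)].\qquad(22)$$

*Proof of (16).* In a forest rooted on a theta graph, $\infty$ is joined to one vertex $o$ of that graph by a unique path, possibly trivial. We call it the stem. Including the stem in the system and summing over stems leaves (13) unchanged. At the cost of a factor 3 we may assume that $o\in\gamma_1$.

Let $\lambda$ follow $\gamma_1$ from $u$ to $o$ and then follow the stem. Let $\omega_1$ follow $\gamma_2$ to $v$ and then follow $\gamma_1$ backwards to $o$. Put $\omega_2=\gamma_3$. Then $\omega_1$ is an arch on $\lambda$, $\omega_2$ is an arch on $\lambda\cup\omega_1$, and both visit $v\notin B_R(u)$. This correspondence is injective and preserves the weight.

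We use (20) to replace $\omega_2$ by a leg $\xi_y$. The weight (13) does not depend on the order in which paths are added, and $\omega_1$ is an arch on $\lambda\cup\xi_y$. So (20) applies a second time, and
$$\sum_{v\notin B_R(u)}\Theta(u,v)\le CR^{-2\alpha}\sum_{x,y\in B_R(u)}t(x,y;u).\qquad(23)$$

The sum of $t(x,y;u)$ over $u\in S\cap E$ is at most the probability that $X$ and $Y$ visit a common defect in $E$. If $X_t=Y_{t'}$ is such a defect, then by (9) the conditional mean of $N$, given $X[0,t]$ and $Y[0,t']$, is at least $1/\mathrm{Cap}(E)$. Doob's $L^2$ inequality, applied in each of the two time variables, therefore bounds this probability by $16\,\mathrm{Cap}(E)^2\,\mathbb EN^2$. (This is a version of the capacity estimate of [19].)

By (1) and (22), the sum of $\mathbb EN^2$ over $x,y$ within distance $R$ of $E$ is at most $CR^{2\alpha}/\mathrm{Cap}(E)$. Summing (23) over $u$ now gives (16).

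*Proof of (17).* We may assume that $B_R$ contains defects. Put $U_0=B_{MR/2}$. Killing the walk outside $U_0$ lowers the Green function on $B_R\times B_R$ by at most $C(MR)^{-s/2}$. We can therefore fix $M\ge8$ so that the killed Green function is at least $cR^{-s/2}$ there. In the rest of this proof constants may depend on $K$.

Let $e_1,e_2$ be coordinate vectors. Put $\varrho=4\Lambda KR$, $x_1=2\Lambda KRe_1$, $x_2=-2\Lambda\varrho e_1$ and $H_i=B_{R/2}(x_i)$. Let $t^*$ be the part of $t$ coming from tripods with $\xi_x\subset B_\varrho$.

Take $u\in S\cap B_{MR}$. We sum over $y\in H_2$ and use (21) to replace $\xi_y$ by an arch $\omega_1$ ending outside $B_\varrho$. This arch must end on $\lambda$. We then sum over $x\in H_1$ and replace $\xi_x$ by an arch $\omega_2$ on $\lambda\cup\omega_1$ ending outside $B_{KR}$.

The result is a theta graph with a stem. Its second vertex $v$ is the end of $\omega_2$, unless that end lies on $\lambda$ beyond the end of $\omega_1$, in which case $v$ is the end of $\omega_1$. We label its paths according to whether they leave $u$ along $\lambda$, $\omega_1$ or $\omega_2$. The position of $o$ then recovers $(\lambda,\omega_1,\omega_2)$, so nothing is counted twice. Thus
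$$\sum_{v\notin B_{KR}}\Theta(u,v)\ge cR^{-2\alpha}\sum_{x\in H_1,\,y\in H_2}t^*(x,y;u).\qquad(24)$$
Since $|H_1||H_2|R^{-2\alpha}\asymp R^s$, it remains to show that
$$\sum_{u\in S\cap B_{MR}}t^*(x,y;u)\ge cR^{-s}\,\mathrm{Cap}(B_R),\qquad x\in H_1,\ y\in H_2.\qquad(25)$$

For this we localize the exchange argument of Lyons, Peres and Schramm [20]. For $i=1,2$ let $U_i$ be the union of $U_0$ with $B_R(x_i)$ if $\alpha<2$, and with the $R$-neighbourhood of the segment $[0,x_i]$ if $\alpha=2$. Then $U_1\cap U_2=U_0$ and $U_1\subset B_\varrho$. Call a trajectory starting in $B_R$ *admissible* if it never visits $(U_1\cup U_2)\setminus U_0$ and does not return to $U_0$ after leaving $B_{MR}$.

For large $R$, a walk from $H_i$ reaches $B_R$ within $U_i$ with probability at least $c$. Likewise, a walk from $B_R$ is admissible with probability at least $c$. We check these two facts separately in the two cases.

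- For $\alpha=2$ both follow from the invariance principle. For the first, the walk follows the segment. For the second, it stays within $R/4$ of a uniform motion in the direction $e_2$ until it leaves $B_{4\Lambda^2\varrho}$. It then avoids $B_{4\Lambda\varrho}\supset U_1\cup U_2$ with probability at least $1/2$.
- For $\alpha<2$, (19) without killing shows that the walk spends a mean time at least $cR^\alpha$ on the lattice before moving a distance $R/2$. During this time it jumps into $B_R$, or out of $B_{4\Lambda^2\varrho}$ respectively, at a rate at least $cR^{-\alpha}$. In the second case it again avoids $B_{4\Lambda\varrho}$ afterwards with probability at least $1/2$.

By the choice of $M$, the walk from $H_i$ therefore spends a mean time at least $cR^{-s/2}$ at each defect of $B_R$ before leaving $U_i$.

Take $E=B_R$. Let $N^*\le N$ be the contribution to $N$ of the pairs of times with $X_t=Y_{t'}$ that satisfy three conditions:

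(i) $X[0,t]\subset U_1$ and $Y[0,t']\subset U_2$;

(ii) both continuations are admissible;

(iii) in the order of the path $LE(Y[0,t'])$, its earliest vertex visited by the continuation of $X$ is no later than its earliest vertex visited by the continuation of $Y$.

Given the two pasts and (ii), the continuations are independent and identically distributed. So (iii) has conditional probability at least $1/2$, and $\mathbb EN^*\ge cR^{-s}$. By (22), $\mathbb EN^2\le CR^{-s}/\mathrm{Cap}(B_R)$. The Cauchy–Schwarz inequality gives $\mathbb P(N^*>0)\ge cR^{-s}\mathrm{Cap}(B_R)$.

Suppose that $N^*>0$. The vertex visited by $X$ in (iii) is never erased, so it belongs to $LE(Y)$. It lies in $U_2$, and hence in $U_0$ by (ii). Consequently $X$ meets $LE(Y)$ before leaving $U_1\cup B_{MR}\subset B_\varrho$. Since $Y$ never visits $U_1\setminus U_0$, the first meeting point lies in $B_{MR}$. This proves (25), and with it (17).

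**5 Fluctuations of the order parameter phase** We now deduce (6)–(8). By (10), each quantity to be estimated has the form (14), with $f$ a combination of Green functions.

We first compare capacities on different scales. Since $d-s=2\alpha-d<2$, we can fix $\nu$ with $\max(0,d-s)<\nu<2$. Cut $B_{2R}$ into pieces $Q$ by a grid of cubes of side $\ell\le R$. Then
$$m:=\sum_Q\mathrm{Cap}(Q)\le C(R/\ell)^\nu\,\mathrm{Cap}(B_{2R}).\qquad(26)$$

Indeed, let $\mu_Q$ be the minimizer of (4) for $Q$. The measure $\mathrm{Cap}(Q)\mu_Q$ has both mass and energy equal to $\mathrm{Cap}(Q)$. The kernel $g(u,v)^2$ is positive definite by Schur's product theorem. Hence the mutual energy for adjacent cubes is at most $\frac12[\mathrm{Cap}(Q)+\mathrm{Cap}(Q')]$. For nonadjacent cubes whose positions differ by $\ell k$, it is at most $C\,\mathrm{Cap}(Q)|k|^{-s}$, by (1) and (9). The sum of all these measures thus has mass $m$ and energy at most $Cm(R/\ell)^\nu$. Normalizing it and inserting it in (4) proves (26).

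For the upper bounds, suppose that
$$|f(z)|+\langle z\rangle|\nabla f(z)|\le C\,\Omega(\langle z\rangle),\qquad\Omega(t)=t^{-s/2}\min(1,r/t).\qquad(27)$$
In each pair of (14) let $u$ be the vertex nearer to the origin, and consider the pairs with $R\le\langle u\rangle<2R$.

- If $v\notin B_R(u)$, then $|f_u-f_v|\le C\Omega(R)$. These pairs have total weight at most $C\,\mathrm{Cap}(B_{2R})$, by (16).
- If $\ell\le|u-v|<2\ell$ with $\ell<R$, then $|f_u-f_v|\le C\Omega(R)\ell/R$. These pairs have total weight at most $C(R/\ell)^\nu\mathrm{Cap}(B_{2R})$, by (16) on the scale $\ell$ and (26).

The sum over $\ell$ is bounded because $\nu<2$. We obtain
$$\mathbb E(p\cdot f)^2\le C\sum_R\Omega(R)^2\,\mathrm{Cap}(B_{2R}).\qquad(28)$$
The right side is at most $CW_\infty(0)$ for $r=\infty$, and at most $C[1+W_r(0)]$ for finite $r$.

Taking $f=G$ and translating gives the upper bound in (6). For (7) put $f=G(\cdot-x)-G(\cdot-y)$. Let $\zeta$ be a cutoff with gradient at most $C/r$, equal to 1 in $B_{r/4}(y)$ and to 0 outside $B_{r/2}(y)$. By (1), $\zeta f$ satisfies (27) with the origin at $y$, and $(1-\zeta)f$ satisfies it with the origin at $x$. This gives the upper bound in (7), and the one in (8) follows from it.

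For the lower bounds put $x=0$ and
$$f=G-\tfrac12G(\cdot-z)-\tfrac12G(\cdot-z'),\qquad|z|=|z'|=r.$$
We take $z'=z=y$ for (7) and $z'=-z$ for (8). For (6) we take $f=G$ and $r=\infty$. If $KR\le r$, $u\in B_{MR}$ and $v\notin B_{KR}$, then (1) gives
$$f_u-f_v\ge c(MR)^{-s/2}-C(KR)^{-s/2}.$$
We fix $K=K(d,\alpha)$ so large that this is at least $c'R^{-s/2}$.

For a given pair $u,v$, the sum of $R^{-s}$ over all such scales is comparable to its largest term. It is therefore at most $C(f_u-f_v)^2$. Now (14) and (17) give
$$\mathbb E(p\cdot f)^2\ge c\sum_{R_0\le R\le r/K}R^{-s}\,\mathrm{Cap}(B_R).\qquad(29)$$
By monotonicity of the capacity, the omitted terms with $R<R_0$ are bounded by a multiple of the first term with $R\ge R_0$. This proves (6). For finite $r$ all the omitted terms add up to at most $C$. This proves (8) and, after exchanging $x$ and $y$, also (7).

**6 The effect of the fractal dimension on periodicity and inversion** Let $\psi$ be $\varphi_x$, $\varphi_x-\varphi_y$ or $I(x,z)$. It is a linear function of a point distributed uniformly in the symmetric convex body (12). Unless it vanishes identically, its density is even and log-concave, with maximum at most $(2\mathbb E\psi^2)^{-1/2}$ [21]. An integration by parts and the inequality $\cos t\ge1-t^2/2$ give
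$$1-\tfrac12t^2\,\mathbb E\psi^2\le|\mathbb Ee^{it\psi}|\le\frac{\sqrt2}{|t|\,(\mathbb E\psi^2)^{1/2}}.\qquad(30)$$
So when the variance diverges, the corresponding phase becomes uniformly distributed on the circle.

Now let $S$ be infinite, retain the defects in $B_L$, and let $L\to\infty$. The series (5) increases to that of the whole set $S$, whose convergence does not depend on $x$. From (6), (8) and (30) we obtain the following criterion.

*If the series converges, the mean square distortion at every fixed site stays bounded. If it diverges, the disorder average $\mathbb E\eta(x)$ tends to zero at every site. In that case the phase mismatch $2\pi I(x,z)/n$ between the structure and its inverted image becomes uniformly distributed as $L\to\infty$ and then $|z|\to\infty$.*

Let us evaluate the series for a regular fractal. We assume that $0\in S$, that $|S\cap B_R(x)|\asymp R^D$ for all $x\in S$, and that all strengths equal $\kappa$. Constants may now depend on $D$ and on the constants in this assumption, but not on $\kappa$. Put $k=\min(\kappa,1)$ and $\Sigma_r=\sum_{\ell\le r}\ell^{D-s}$. For $x\in S$ and $B_R(x)\subset B_L$ we have
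$$\mathrm{Cap}(B_R(x))\asymp\frac{R^D}{k^{-2}+\Sigma_R}.\qquad(31)$$

The lower bound follows by taking $\mu$ uniform in (4). For the upper bound, note that at most $C(R/\ell)^D$ grid cubes $Q$ of side $\ell$ meet $S\cap B_R(x)$. Hence $\sum_Q\mu(Q)^2\ge c(\ell/R)^D$ for every $\mu$. By (1), $G(u-v)^2\ge c\sum\ell^{-s}$, where the sum is over the scales at which $u$ and $v$ share a cube. Thus the energy (4) is at least $cR^{-D}\Sigma_R$. Its diagonal part is at least $ck^{-2}R^{-D}$, which completes the proof of (31).

The $R$-th term of (5) is therefore comparable to $\ln[(k^{-2}+\Sigma_R)/(k^{-2}+\Sigma_{R/2})]$, and the sum telescopes. The terms with $R>L$ form a geometric tail, bounded by a multiple of the last term with $R\le L$. For $L\ge2$ we obtain
$$\mathbb E\varphi_0^2\asymp\ln(1+k^2\Sigma_L)\asymp\begin{cases}k^2,&D<2(d-\alpha),\\ \ln(1+k^2\ln L),&D=2(d-\alpha),\\ \ln\big(1+k^2L^{D-2(d-\alpha)}\big),&D>2(d-\alpha).\end{cases}\qquad(32)$$

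In the same way, $\mathbb EI(x,z)^2\ge c\ln(1+k^2\Sigma_{|z|})-C$ for $x\in S$ and $|x|+|z|\le L$. This diverges with $|z|$ when $D\ge s$. When $D<s$, subadditivity gives
$$W_\infty(x)\le Ck^2\,[1+\mathrm{dist}(x,S)]^{D-s}$$
at every site, so (6)–(8) are all uniformly bounded.

Thus *periodicity and inversion are lost at large distances exactly when $D\ge2(d-\alpha)$.* For ordinary elasticity in three dimensions the critical dimension is 2. The cases $D=3$ and $D=2$ agree with the predictions of [7, 8] and [9]. For $\alpha=2-\varepsilon$ the critical dimension is $2+2\varepsilon$ in three dimensions and $2\varepsilon$ in two.

Larkin's approximation [3] replaces the defects by independent forces, and gives a variance of order $k^2\sum_{u\in S\cap B_L}G(u)^2$. For a regular fractal this is comparable to $k^2\Sigma_L$, so it predicts the correct threshold although not the correct growth. For irregular sets even the threshold fails.

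For example, take $d=3$, $\alpha=2$, and let $S$ be the union of the balls of radius $2^j/j$ centred at $2^je_1$, $j\ge2$. Then $|S\cap B_L|\asymp L^3/\ln^3L$ for large $L$, so the mass dimension is 3 and Larkin's sum diverges. However, (9) and subadditivity bound the term $R=2^j$ of (5) by $C/j^2$. The distortion at every fixed site therefore stays bounded for any strengths, whereas a single plane of weak defects destroys the order.

Finally, two consequences hold for every distribution. First, a change of the phase stiffness multiplies all the $\kappa_u$ by one number, and hence changes (4) by a bounded factor. It cannot alter the convergence of (5), and so cannot produce a sharp transition.

Second, the polarization is proportional to $q+(2\pi/n)\nabla\varphi$ [1]. The average of a component of $\nabla\varphi$ over a cube of side $r$ is an average of differences $(\varphi_{x+re_i}-\varphi_x)/r$. By (7) and (9), its root mean square is at most $Cr^{-1}\sqrt{\ln2r}$. The defects therefore do not change the macroscopic polarization.

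**7 Conclusions** Defects destroy the long-range periodicity and inversion of the incommensurate phase when the series (5) diverges, and leave a bounded distortion at each site when it converges. For regular fractals the boundary is $D=2(d-\alpha)$, and it belongs to the disordered side. This supplies a sharp condition for the loss of inversion proposed in [1]. In contrast with the picture given there, the loss already occurs in the sinusoidal regime, and it induces no macroscopic polarization.

The results are proved for the ground state of (2), with constant amplitude, piecewise parabolic pinning, independent uniform pinning phases and $d>\alpha$. They do not cover thermal fluctuations, dislocations or the uniform lock-in term.
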